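\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hi}{\mathcal{H}}

\begin{document}
\title[The simplicity theorem for ultragraph algebras]{A direct proof of
the simplicity theorem for ultragraph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{46L55}
\keywords{Simple $C^*$-algebras, ultragraph algebras, graph algebras,
Exel-Laca algebras}

\begin{abstract}
We derive both of Tomforde's characterizations of the simple ultragraph
$C^*$-algebras from the defining relations. The proof is short and uses only
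elementary $C^*$-algebra theory. It assumes no uniqueness theorem and no
description of ideals or quotients, and it applies as it stands to
ultragraphs with sinks, infinite emitters and edges of infinite range.
\end{abstract}

\maketitle

\section{Introduction}

An ultragraph is a directed graph in which an edge may end at a whole set of
vertices. Tomforde \cite{Tom1} attached a $C^*$-algebra $C^*(\G)$ to each
ultragraph $\G$, obtaining a class that contains both the graph algebras and
the Exel-Laca algebras. In \cite[Theorems 3.10 and 3.11]{Tom2} he gave two
criteria for $C^*(\G)$ to be simple. Both require that every loop have an
exit. The first asks in addition that there be no nontrivial saturated
hereditary subcollection, and the second asks that three reachability
conditions hold. These results extend the work of Cuntz and Krieger \cite{CK}
on finite matrices, of Bates, Pask, Raeburn and Szyma\'nski \cite{BPRS} on
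row-finite graphs, and of Szyma\'nski \cite{Szy}, Paterson \cite{Pat}, and
Drinen and Tomforde \cite{DT} on infinite matrices and arbitrary graphs.

The original proof of sufficiency rests on the Cuntz-Krieger uniqueness
theorem \cite[Theorem 6.7]{Tom1}. That theorem is obtained by removing the
singular vertices, approximating by graph algebras, and applying the
uniqueness theorem for graphs. The original proof of necessity uses a quotient
ultragraph, a Morita equivalence with $C(\T)$, and an inductive construction
of saturations. Later treatments place $C^*(\G)$ in a wider theory. Katsura,
Muhly, Sims and Tomforde \cite{KMST} describe its gauge-invariant ideals
through topological quivers, and Marrero and Muhly \cite{MM} approach
sufficiency through groupoids. Simplicity criteria for labelled spaces and
Boolean dynamical systems appear in \cite{COP,CW,Kan,CaK}. These draw on a
simplicity theorem for groupoid algebras, or on a uniqueness theorem proved
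through groupoids or topological graphs. For the purely algebraic version of
the first criterion, see Gon\c{c}alves and Royer \cite{GR1}.

Here we prove both criteria without any of this machinery. The point is that
sinks, infinite emitters and infinite ranges can all be handled by one
computation with the projections
$$p_A(1-p_B)\Big(1-\sum_{e\in F}s_es_e^*\Big).$$
Such a projection either dominates a copy of a vertex projection, or vanishes
and has $A\setminus B$ a finite set of nonsingular vertices. The first
alternative replaces the structure theory of the fixed-point algebra in the
proof of sufficiency. The second is used for necessity, where a single
approximation of $p_A$ from the ideal generated by a vertex projection yields
all three reachability conditions.

Several ingredients are borrowed. Averaging over the circle and compressing
away the terms of nonzero degree is the method of Cuntz \cite{Cun} and of
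\cite{CK,BPRS}, and the finite-path form of aperiodicity used in
Lemma~\ref{compress} is familiar from higher-rank graphs \cite{RS}. The descent
in Lemma~\ref{core} is a finite-sum version of the inductions on the core in
\cite{Kat,Kak}; compare also the algebraic reduction theorem of \cite{GR2}.
The path space in \S\ref{prelim} is that of \cite{GR1}. Testing an
approximation against a projection that annihilates it occurs in
\cite[Lemmas 3.6 and 5.2]{Tom2}, and the resulting condition on $A\setminus B$
has a counterpart in \cite{Kan}. The two short passages that involve saturated
hereditary subcollections follow \cite{Tom2} and are included in full. What we
contribute is the arrangement that makes these elementary steps suffice.

In \S\ref{prelim} we fix notation and record the consequences of the relations
that we need. In \S\ref{simp} we prove three lemmas and then the theorem.

\section{Ultragraph Algebras}\label{prelim}

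The definitions are those of \cite{Tom1,Tom2}. All ideals are closed and
two-sided.

\begin{definition}
An \emph{ultragraph} $\G=(G^0,\G^1,r,s)$ has countable sets $G^0\neq\emptyset$
of vertices and $\G^1$ of edges. Each edge $e$ has a source $s(e)\in G^0$ and
a nonempty range $r(e)\subseteq G^0$. We write $\G^0$ for the collection of
sets generated by $\emptyset$, the singletons and the ranges under finite
unions and intersections. A vertex is a \emph{sink} if it emits no edge, and
is \emph{singular} if it is a sink or emits infinitely many edges.
\end{definition}

A \emph{path} is a nonempty word $\alpha=\alpha_1\ldots\alpha_n$ in the edges
with $s(\alpha_{i+1})\in r(\alpha_i)$ for $i<n$. We put $|\alpha|=n$,
$s(\alpha)=s(\alpha_1)$ and $r(\alpha)=r(\alpha_n)$. Infinite paths are
defined in the same way. The path $\alpha$ is a \emph{loop} if
$s(\alpha)\in r(\alpha)$. An \emph{exit} for this loop is a sink in some
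$r(\alpha_i)$, or an edge $e\neq\alpha_{i+1}$ with $s(e)\in r(\alpha_i)$ for
some $i$, where $\alpha_{n+1}:=\alpha_1$.

\begin{definition}\label{CK}
The algebra $C^*(\G)$ is the universal $C^*$-algebra generated by projections
$p_A$ ($A\in\G^0$) and partial isometries $s_e$ ($e\in\G^1$) with mutually
orthogonal ranges, subject to
\begin{enumerate}
\item $p_\emptyset=0$, $p_Ap_B=p_{A\cap B}$ and
$p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item $s_e^*s_e=p_{r(e)}$;
\item $s_es_e^*\leq p_{s(e)}$;
\item $p_v=\sum_{s(e)=v}s_es_e^*$ for each nonsingular vertex $v$.
\end{enumerate}
Here $p_v$ stands for $p_{\{v\}}$.
\end{definition}

The relations give at once
\begin{equation}\label{basic}
s_e^*s_f=\delta_{e,f}\,p_{r(e)},\qquad s_ep_{r(e)}=s_e,\qquad
p_As_e=\begin{cases}s_e&\text{if }s(e)\in A,\\0&\text{otherwise.}\end{cases}
\end{equation}
For a word $\alpha$ in the edges let $s_\alpha=s_{\alpha_1}\cdots s_{\alpha_n}$.
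For the empty word this is an adjoined unit $1$, and for any other word that
is not a path it is $0$. We call $s_\alpha p_As_\beta^*$ a \emph{monomial} of
\emph{degree} $|\alpha|-|\beta|$. By \eqref{basic}, a nonzero product of two
monomials is given by
\begin{equation}\label{product}
(s_\alpha p_As_\beta^*)(s_\mu p_Bs_\nu^*)=
\begin{cases}
s_{\alpha\mu'}\,p_B\,s_\nu^*&\text{if }\mu=\beta\mu',\ |\mu'|\geq1,\\
s_\alpha\, p_{A\cap r(\beta)\cap B}\,s_\nu^*&\text{if }\mu=\beta,\\
s_\alpha\, p_A\,s_{\nu\beta'}^*&\text{if }\beta=\mu\beta',\ |\beta'|\geq1,
\end{cases}
\end{equation}
where $r(\beta)$ is omitted if $\beta$ is empty. Thus degrees add, and the
monomials span a dense $*$-subalgebra.

Universality gives a continuous action $\gamma$ of $\T$ with
$\gamma_z(s_e)=zs_e$ and $\gamma_z(p_A)=p_A$. The average
$\Phi(a):=\int_\T\gamma_z(a)\,dz$ fixes the monomials of degree zero and kills
the others. It is a faithful conditional expectation onto the closed span $\F$
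of the monomials of degree zero. Moreover $\Phi(x^*ay)=x^*\Phi(a)y$ whenever
$x$ and $y$ are monomials of equal degree.

We also need one representation. Let $X$ consist of the infinite paths, the
sinks, and the words $\alpha u$ with $\alpha$ a path and $u\in r(\alpha)$ a
sink. The source $s(x)$ of $x\in X$ is the source of its first edge, or $x$
itself if $x$ is a sink. On $\ell^2(X)$ let $P_A$ be the projection onto the
closed span of $\{\delta_x:s(x)\in A\}$. Let $S_e\delta_x=\delta_{ex}$ if
$s(x)\in r(e)$, and $S_e\delta_x=0$ otherwise. Then $S_eS_e^*$ is the
projection corresponding to the words that begin with $e$, and the relations
of Definition~\ref{CK} hold. So there is a representation $\pi$ with
$\pi(p_A)=P_A$ and $\pi(s_e)=S_e$. By following edges forever or until a sink
is reached, we see that every vertex is the source of some $x\in X$. Hence
$p_v\neq0$ for every vertex $v$. Since $s_\alpha^*s_\alpha=p_{r(\alpha)}$, we
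also have $s_\alpha\neq0$ for every path $\alpha$.

\section{Simplicity of Ultragraph Algebras}\label{simp}

\begin{definition}
A subcollection $\Hi\subseteq\G^0$ is \emph{hereditary} if it is closed under
finite unions and under passing to subsets that lie in $\G^0$, and if
$\{s(e)\}\in\Hi$ implies $r(e)\in\Hi$. It is \emph{saturated} if it contains
$\{v\}$ whenever $v$ is nonsingular and $r(e)\in\Hi$ for all $e\in s^{-1}(v)$.
It is \emph{trivial} if it equals $\G^0$ or contains no nonempty set.
\end{definition}

\begin{definition}
For $w\in G^0$ and $B\subseteq G^0$ write $w\to B$ if $B$ is covered by $\{w\}$
together with the ranges of finitely many paths with source $w$. Write
$w\geq v$, and say that $w$ \emph{reaches} $v$, if $w\to\{v\}$. We call $\G$
\emph{cofinal} if, for each infinite path $x_1x_2\ldots$, every vertex reaches
some $s(x_i)$.
\end{definition}

For $A,B\in\G^0$ and a finite set $F$ of edges, put
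$$R_F:=\sum_{e\in F}s_es_e^*,\qquad Q(A,B,F):=p_A(1-p_B)(1-R_F).$$
By \eqref{basic} the projection $R_F$ commutes with every $p_A$, so $Q(A,B,F)$
is a product of three commuting projections.

\begin{lemma}\label{Q}
Let $q=Q(A,B,F)$. Exactly one of the following holds:
\begin{enumerate}
\item $t^*qt=p_v$ for some monomial $t$ and some vertex $v$;
\item $q=0$, and $A\setminus B$ is a finite set of nonsingular vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
The alternatives exclude each other because $p_v\neq0$. If $A\setminus B$
contains a sink $v$, then $qp_v=p_v$, and (1) holds with $t=p_v$. If some edge
$e\notin F$ has $s(e)\in A\setminus B$, then $qs_e=s_e$, and (1) holds with
$t=s_ep_v$ for any $v\in r(e)$. Otherwise each vertex of $A\setminus B$ emits
at least one edge, and emits only edges of $F$. Then $A\setminus B$ is a finite
set of nonsingular vertices, and Definition~\ref{CK}(1) and (4) give
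$p_A(1-p_B)=\sum_{v\in A\setminus B}p_v\leq R_F$. Hence $q=0$.
\end{proof}

\begin{lemma}\label{core}
If $I$ is a nonzero ideal of $C^*(\G)$, then the closure $J$ of $\Phi(I)$
contains $p_v$ for some vertex $v$.
\end{lemma}

\begin{proof}
By the properties of $\Phi$, the set $J$ is a nonzero ideal of $\F$, and
$x^*Jy\subseteq J$ for monomials $x,y$ of equal degree. By Lemma~\ref{Q} it is
therefore enough to find a nonzero $Q(A,B,F)$ in $J$.

Fix $n\geq0$, a finite set $E$ of edges, and a finite family
$\mathcal A\subseteq\G^0$ that is closed under intersection and contains
$r(e)$ for $e\in E$. By \eqref{product}, the monomials $s_\alpha p_As_\beta^*$
with $A\in\mathcal A$, with $\alpha,\beta$ words in $E$, and with
$|\alpha|=|\beta|\leq n$ span a finite-dimensional $C^*$-algebra. These
algebras have dense union in $\F$. The quotient map $\F\to\F/J$ is not
isometric, so it fails to be injective on one of them. Thus $J$ contains a
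nonzero linear combination $a$ of monomials of degree zero. Choose $a$, and its
expression, so that the greatest length $n$ of a word in it is as small as
possible.

Write $a=d+k$, where $d=\sum_ic_ip_{A_i}$ collects the terms with empty words,
and let $F$ be the set of edges occurring in $k$. (If $n=0$, then $F$ is
empty.) For $e,f\in F$, the element $s_e^*as_f$ of $J$ is a combination of
monomials of degree zero with words shorter than $n$, so it is zero. Hence
$R_FaR_F=0$. But $R_F$ commutes with $d$, and $R_Fk=k=kR_F$. So
$aR_F=R_FaR_F=0$, and
$$a=a(1-R_F)=d(1-R_F).$$
Expand $1=\prod_i\big(p_{A_i}+(1-p_{A_i})\big)$ and choose a term $g$ with
$ag\neq0$. Then $dg=cg$, where $c$ is the sum of the $c_i$ for which $p_{A_i}$
is a factor of $g$, and so $ag=cg(1-R_F)$. As $c\neq0$, there is at least one
such factor. Hence $g=p_A(1-p_B)$, where $A$ is the intersection of the
corresponding $A_i$ and $B$ is the union of the others. Therefore
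$Q(A,B,F)=c^{-1}ag$ is a nonzero element of $J$.
\end{proof}

\begin{lemma}\label{compress}
Suppose that every loop in $\G$ has an exit. Let $v$ be a vertex, and let $b$
be a linear combination of monomials of nonzero degree. Then there are a
monomial $t$ and a vertex $u$ with $t^*p_vt=p_u$ and $t^*bt=0$.
\end{lemma}

\begin{proof}
We take $t=s_\mu p_u$, where either $\mu$ is a path with $s(\mu)=v$ and
$u\in r(\mu)$, or $\mu$ is empty and $u=v$. Any such choice gives
$t^*p_vt=p_u$.

\smallskip
\noindent\textsc{Case I:} $v$ reaches a sink.

Let $u$ be this sink and choose $\mu$ accordingly. Then $t^*bt$ is a
combination of monomials of nonzero degree, each of which begins with some
$s_e$ or ends with some $s_e^*$. Since $p_us_e=0$ for all $e$, we get
$t^*bt=p_u(t^*bt)p_u=0$.

\smallskip
\noindent\textsc{Case II:} $v$ reaches no sink.

For $0\leq j<k$, say that a path $\mu$ \emph{separates} $j$ and $k$ if
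$\mu_{j+i}\neq\mu_{k+i}$ for some $1\leq i\leq|\mu|-k$. In that case
$s_\mu^*(s_\alpha p_As_\beta^*)s_\mu=0$ whenever
$\{|\alpha|,|\beta|\}=\{j,k\}$. Indeed, if this product were nonzero, we would
have $\mu=\alpha\mu'=\beta\mu''$ and the product would be $s_{\mu'}^*s_{\mu''}$,
which vanishes because $\mu'$ and $\mu''$ differ in the $i$th place.

Every path $\mu$ with source $v$ can be prolonged to one that separates $j$ and
$k$. To see this, prolong $\mu$ to an infinite path $x$. If some initial
segment of $x$ separates $j$ and $k$, we are done. If not, then
$x=x_1\ldots x_j\lambda\lambda\ldots$ for the loop $\lambda=x_{j+1}\ldots x_k$.
This loop has an exit, which cannot be a sink. So for some $m>\max(|\mu|,k)$
there is an edge $e$ with $s(e)\in r(x_m)$ and $e\neq x_{m+1}=x_{m+1-(k-j)}$.
The path $x_1\ldots x_me$ then separates $j$ and $k$.

Separation persists under prolongation, and only finitely many pairs of lengths
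occur in $b$. Hence some path $\mu$ with source $v$ has $s_\mu^*bs_\mu=0$, and
any $u\in r(\mu)$ will do.
\end{proof}

\begin{proposition}\label{vertex}
If every loop in $\G$ has an exit, then every nonzero ideal $I$ of $C^*(\G)$
contains $p_u$ for some vertex $u$.
\end{proposition}

\begin{proof}
By Lemma~\ref{core} there are $a\in I$ and $v\in G^0$ with
$\|\Phi(a)-p_v\|<1/2$. Choose a combination $b$ of monomials of nonzero degree
with $\|a-\Phi(a)-b\|<1/2$, so that $\|a-b-p_v\|<1$. Take $t$ and $u$ from
Lemma~\ref{compress}. Since $\|t\|\leq1$, we obtain $\|t^*at-p_u\|<1$. The image
of $p_u$ in $C^*(\G)/I$ is thus a projection of norm less than $1$, and so it
is zero.
\end{proof}

We can now prove Theorems 3.10 and 3.11 of \cite{Tom2} together.

\begin{theorem}[Tomforde]\label{main}
For an ultragraph $\G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $C^*(\G)$ is simple.
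\item[(b)] Every loop in $\G$ has an exit, and every saturated hereditary
subcollection of $\G^0$ is trivial.
\item[(c)] $\G$ has these four properties:
\begin{enumerate}
\item[(1)] every loop has an exit;
\item[(2)] $\G$ is cofinal;
\item[(3)] every vertex reaches every singular vertex;
\item[(4)] for each edge $e$ with $r(e)$ infinite and each vertex $w$, there
is $A_w\subseteq r(e)$ such that $w\to A_w$ and $r(e)\setminus A_w$ is finite.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Necessity]
We show that (a) implies (c). Suppose that a loop $\lambda$ has no exit, and
let $v=s(\lambda)$. The only element of $X$ with source in $r(\lambda)$ is
$x=\lambda\lambda\ldots$, so $\pi(s_\lambda)$ and $\pi(p_v)$ both equal the
projection onto $\C\delta_x$. Simplicity makes $\pi$ injective. Hence
$p_v=s_\lambda$, and applying $\Phi$ gives $p_v=0$. This contradiction proves
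(1).

Now fix $w\in G^0$ and $A\in\G^0$. By simplicity, the products $yp_wy'$ with
$y,y'$ monomials span a dense subspace of $C^*(\G)$. If
$y'=s_\alpha p_Cs_\beta^*$ and $p_wy'\neq0$, then
$p_wy'=s_\alpha p_{C'}s_\beta^*$ with $w\to C'$. Here $C'=C\cap\{w\}$ if
$\alpha$ is empty, and $C'=C\cap r(\alpha)$ otherwise. So there is a finite sum
$$h=\sum_ia_i\,p_{B_i}s_{\beta_i}^*,\qquad a_i\in C^*(\G),\quad w\to B_i,$$
with $\|p_A-h\|<1$. It follows that for $t\in C^*(\G)$,
\begin{equation}\label{test}
p_At=t\ \text{ and }\ ht=0\quad\text{imply}\quad t=0,
\end{equation}
because then $t=(p_A-h)t$.

Let $B=\bigcup_iB_i$, so that $w\to B$. Let $F$ be the set of first edges of
the nonempty $\beta_i$, and let $q=Q(A,B,F)$. If $\beta_i$ is empty then
$p_{B_i}q=0$, and otherwise $s_{\beta_i}^*q=0$. Thus $hq=0$, and \eqref{test}
gives $q=0$. By Lemma~\ref{Q}, $A\setminus B$ is a finite set of nonsingular
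vertices. For $A=\{v\}$ with $v$ singular, this says that $v\in B$, which
proves (3). For $A=r(e)$, it proves (4) with $A_w=r(e)\cap B$.

Finally, let $x$ be an infinite path. Take $A=\{s(x_1)\}$ and
$t=s_{x_1\ldots x_n}$, where $n$ exceeds every $|\beta_i|$. By \eqref{test} we
have $p_{B_i}s_{\beta_i}^*t\neq0$ for some $i$. Then $\beta_i$ is an initial
segment of $x$, and $s(x_{|\beta_i|+1})\in B_i$. So $w$ reaches this vertex,
which proves (2).
\end{proof}

\begin{proof}[Proof of Sufficiency]
We first show that (c) implies (b). Let $\Hi$ be a saturated hereditary
subcollection that contains a nonempty set, and hence contains some $\{w\}$.
By heredity, $r(\alpha)\in\Hi$ for every path $\alpha$ with source $w$. Let
$K=\{v:\{v\}\notin\Hi\}$. Then $w$ reaches no vertex of $K$.

If $r(e)\cap K=\emptyset$, then $r(e)\in\Hi$. Indeed, $r(e)$ is covered by
finitely many members of $\Hi$: by its own singletons if it is finite, and
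otherwise, by (4), by finitely many of these together with $\{w\}$ and
finitely many ranges of paths with source $w$.

Each $v\in K$ is nonsingular by (3). By saturation it emits an edge $e$ with
$r(e)\notin\Hi$, and so $r(e)$ meets $K$. If $K$ were nonempty, repeating this
step would produce an infinite path with all its sources in $K$, contrary to
(2). Hence $K=\emptyset$. So $\Hi$ contains all singletons and all ranges, and
therefore $\Hi=\G^0$.

To see that (b) implies (a), let $I$ be a nonzero ideal and put
$\Hi=\{A\in\G^0:p_A\in I\}$. This collection is hereditary, by
Definition~\ref{CK}(1) and the identity $p_{r(e)}=s_e^*p_{s(e)}s_e$. It is
saturated, because $p_v=\sum_{s(e)=v}s_ep_{r(e)}s_e^*$ for nonsingular $v$. By
Proposition~\ref{vertex} it contains a singleton, so $\Hi=\G^0$. Thus $I$
contains every $p_A$ and every $s_e=s_ep_{r(e)}$, and $I=C^*(\G)$.
\end{proof}

\begin{remark}
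Our statement differs from the printed one in two points of wording. The
collection $\{\emptyset\}$ is always saturated and hereditary, and
\cite{Tom2} tacitly identifies it with the empty collection, so we count both
as trivial. Also, condition (4) of \cite[Theorem 3.11]{Tom2} reads
$v\to A_w$, a misprint for $w\to A_w$.
\end{remark}

\begin{remark}
Proposition~\ref{vertex} is the Cuntz-Krieger uniqueness theorem for
ultragraphs, so the argument reproves that result along the way. The
countability of $G^0$ and $\G^1$ was never used.
\end{remark}

\end{document}
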